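\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{property}{Property}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title{Fast convergence of balanced minimum evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimum evolution principle selects the phylogeny whose least squares edge lengths have the smallest sum. Its balanced version is the criterion behind neighbor-joining and FastME. It is known to be consistent, but the existing guarantees require all pairwise distances to be accurate, and hence sequences whose length is exponential in the number of taxa.

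We prove that sequences of polynomial length suffice for every tree with bounded edge lengths, and that polylogarithmic length suffices for almost every topology. The reason is that the criterion keeps its optimal safety radius even when only the short distances are accurate. We also show that, with sequences of polynomial length and truncated distance estimates, the true tree is the only local optimum under tree bisection and reconnection, so that hill climbing finds it in polynomial time from any starting tree. The variance model is essential: with ordinary least squares, minimum evolution needs sequences of exponential length.
\end{abstract}

\section{Introduction}

The idea of choosing the tree with the smallest sum of fitted edge lengths goes back to Kidd \& Sgaramella-Zonta \cite{Kidd} and Rzhetsky \& Nei \cite{RN}. The version in common use rests on a formula of Pauplin \cite{Pauplin}. In this paper all trees are binary phylogenetic $X$-trees with $|X|=n\ge4$ (see \cite{SS}), and $\sum_{ij}$ denotes a sum over unordered pairs of leaves.

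\begin{definition}[Balanced length]
Let $p_{ij}$ be the number of edges between $i$ and $j$ in a tree $T$, and let $w_{ij}=2^{1-p_{ij}}$ be the weight of the pair. The balanced length of $T$ for a dissimilarity map $D$ is
\[ L_T(D)=\sum_{ij}w_{ij}D_{ij}. \]
\end{definition}

\begin{problem}[Balanced minimum evolution, BME]
\label{prob:bme}
Given $D$, find a tree $T$ that minimizes $L_T(D)$.
\end{problem}

Desper \& Gascuel \cite{DG04} showed that $L_T$ is the weighted least squares estimate of tree length for the variances $V_{ij}\propto2^{p_{ij}}$, and that BME is consistent. Mihaescu \& Pachter \cite{MP} placed this model, together with ordinary least squares (OLS), in a family of multiplicative variance models, and asked which variance models give consistent tree estimates. Consistency is now known for a large class of edge length formulas \cite{PG12}, so it does not explain why one of them should be preferred. For that one needs to know how much data each requires.

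We write $T^*$ for the true tree, $p^*$ and $w^*$ for its path lengths and weights, and $d$ for its tree metric. Its edge lengths $l_x$ lie in $[0,g]$, and its internal edges have length at least $f>0$. The sharp error bound for Problem \ref{prob:bme} is due to Pardi, Guillemot \& Gascuel:

\begin{theorem}[Safety radius \cite{PGG}]
\label{thm:pgg}
If $|D_{ij}-d_{ij}|<f/2$ for all pairs, then $T^*$ is the unique BME tree.
\end{theorem}

No method can improve on the constant $1/2$ \cite{Atteson}. However, the number of sites needed to estimate a distance grows exponentially with that distance, and the diameter of $T^*$ can be of order $gn$. Theorem \ref{thm:pgg} therefore gives a sequence length of $e^{O(gn)}$. The same is true of the guarantees for BME heuristics in \cite{BGHM,BM}, and we know of no better bound for BME. The desirable behavior is {\em absolute fast convergence} \cite{WMS}:

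\begin{property}[AFC]
A method is AFC if for all $0<f\le g$ and $\eta>0$ there is a polynomial $P$ such that the method, without being told $f$ or $g$, returns $T^*$ with probability at least $1-\eta$ from sequences of any length $k\ge P(n)$.
\end{property}

Starting with Erd\H{o}s, Steel, Sz\'ekely \& Warnow \cite{ESSW}, many distance methods have been designed to achieve polynomial, or even logarithmic \cite{Roch}, sequence length. Much less is known about the classical methods. Roch \& Sly \cite{RS} proved a polynomial bound for maximum likelihood, with discretized edge lengths. Lacey \& Chang \cite{LC} showed that polynomial length is not enough for neighbor-joining on caterpillar trees, even though neighbor-joining is a greedy algorithm for Problem \ref{prob:bme} \cite{GS}.

Our main result (Theorem \ref{thm:main}) is that Theorem \ref{thm:pgg} survives, with an arbitrarily small loss in the constant, when only the distances up to $O(g\log n)$ are accurate. It follows that BME is AFC. Under the Jukes--Cantor model it needs $n^{O(g)}$ sites on every tree and $(\log n)^{1+O(g)}$ sites on almost every tree (Corollary \ref{cor:bme}). The first bound is tight up to the constant in the exponent, while minimum evolution with OLS needs $e^{\Omega(gn)}$ sites (Proposition \ref{prop:lower}). Problem \ref{prob:bme} is NP-hard \cite{FJ}, but we show that plain hill climbing on the balanced length is also AFC, and runs in polynomial time (Theorem \ref{thm:tbr} and Corollary \ref{cor:tbr}).

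The difficulty is that long distances can be greatly underestimated, so that a wrong tree may look short because it joins distant taxa. Our key idea is a matching between the edges of $T^*$ and those of an arbitrary tree $T$. It shows that the whole length of $T^*$ is already accounted for in $L_T(d)$ when each distance $d_{ij}$ is cut off at $8gp_{ij}$ (Proposition \ref{prop:short}).

Throughout, $C$ denotes a sufficiently large absolute constant, which may change between occurrences.

\section{Balanced Trees}
\label{sec:balanced}

Each edge of $T$ defines two {\em clades}, which we regard as trees rooted at the ends of the edge. A clade $A$ that is not a leaf has two child clades $A_1,A_2$. Let $\mu_A$ be the probability measure that gives mass $2^{-t}$ to a leaf $t$ edges below the root of $A$, so that $\mu_A=\frac12(\mu_{A_1}+\mu_{A_2})$. For disjoint clades put
\[ D_{AB}=\sum_{a\in A,\,b\in B}\mu_A(a)\mu_B(b)D_{ab}. \]
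Let $s_D(A)=D_{A_1A_2}$, with $s_D(A)=0$ if $A$ is a leaf. Pauplin's length for the edge $e$ with clades $A,B$ is
\begin{equation}
\label{eq:edge}
\hat l_e=D_{AB}-\tfrac12s_D(A)-\tfrac12s_D(B).
\end{equation}
By \cite{MP}, these lengths minimize $\sum_{ij}w_{ij}(D_{ij}-\sum_{e\in\overline{i,j}}\hat l_e)^2$, where $\overline{i,j}$ is the path in $T$. The normal equation for the leaf edge at $i$ reads
\begin{equation}
\label{eq:normal}
\sum_{j\ne i}w_{ij}D_{ij}=\sum_{j\ne i}w_{ij}\sum_{e\in\overline{i,j}}\hat l_e.
\end{equation}
If $e$ has clades $A,B$, then $w_{ab}=\mu_A(a)\mu_B(b)$ for $a\in A$ and $b\in B$. Thus the pairs whose path contains $e$ have total weight one, and summing over edges gives the familiar identities (see \cite{CLPS})
\begin{equation}
\label{eq:kraft}
\sum_{j\ne i}w_{ij}=1,\qquad \sum_{ij}w_{ij}=\frac n2,\qquad \sum_{ij}w_{ij}p_{ij}=2n-3,\qquad L_{T^*}(d)=\sum_xl_x.
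\end{equation}

BME is consistent because the pairs separated by any bipartition of $X$ have total weight at least one \cite{DG04}. We need to know where in $T$ this weight is found.

\begin{definition}[Mixed edge]
Fix $S\subset X$. A clade $A$ is heavy if $\mu_A(S)\ge\frac12$ and light otherwise. An edge is mixed if one of its clades is heavy and the other is light. A pair of leaves is near an edge $e$ if its path passes within distance one of an end of $e$.
\end{definition}

\begin{lemma}
\label{lem:mixed}
Every path in $T$ from a leaf in $S$ to a leaf outside $S$ contains a mixed edge. If $e$ is mixed, the pairs that are separated by $S$ and near $e$ have total weight at least one.
\end{lemma}
{\bf Proof}: Suppose that such a path has no mixed edge. Then each of its edges has two heavy clades or two light clades. The first edge is of the former kind and the last is of the latter kind, so there are consecutive edges $e,e'$ with heavy and light clades respectively. Let $A,A',B$ be the three clades adjacent to their common vertex, with $A$ defined by $e$ and $A'$ by $e'$. The clade $A'\cup B$ is heavy and $A'$ is light, so $B$ is heavy. The clade $A\cup B$ is light and $A$ is heavy, so $B$ is light. This is a contradiction.

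For the second claim, let $q(A)$ be the weight of the separated pairs with one leaf in each child of $A$. With $\alpha=\mu_A(S)$ and $\alpha_r=\mu_{A_r}(S)$ we have
\[ q(A)=\tfrac12\big(\alpha_1(1-\alpha_2)+\alpha_2(1-\alpha_1)\big)=\alpha-\alpha_1\alpha_2\ge\alpha(1-\alpha). \]
The bound $q(A)\ge\alpha(1-\alpha)$ also holds for a leaf, where both sides vanish. Let $J(A)=q(A)+q(A_1)+q(A_2)$, with $J(A)=0$ for a leaf. We claim that $J(A)\ge\min(\alpha,1-\alpha)$. This is clear for a leaf. Otherwise, by symmetry between $S$ and its complement, assume $\alpha\le\frac12$. Then $\alpha_2\le1-\alpha_1$, so
\[ J(A)\ge\alpha-\alpha_1\alpha_2+\alpha_1(1-\alpha_1)\ge\alpha. \]
Now let $e$ have clades $A,B$ with $\alpha=\mu_A(S)<\frac12\le\beta=\mu_B(S)$. The separated pairs whose path contains $e$, those counted by $J(A)$, and those counted by $J(B)$ are distinct and near $e$. Their weight is at least
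\[ \alpha(1-\beta)+\beta(1-\alpha)+\alpha+(1-\beta)=1+2\alpha(1-\beta)\ge1. \]
\qed

\begin{lemma}[Matching]
\label{lem:hall}
Let $T_1,T_2$ be trees on $X$. Suppose that each edge $x$ of $T_1$ is given a set $E_x$ of edges of $T_2$ that meets every path in $T_2$ between two leaves separated by $x$. Then one can choose $e_x\in E_x$ for all $x$ so that no edge is chosen more than twice.
\end{lemma}
{\bf Proof}: Let $F$ be a nonempty set of edges of $T_1$. Suppose that $T_1-F$ has $q$ components containing leaves and $q'$ others. Then $q+q'=|F|+1$. A component without leaves meets at least three edges of $F$, so $2|F|\ge q+3q'$. Hence $|F|\le2q-3$. Deleting $\bigcup_{x\in F}E_x$ from $T_2$ separates the $q$ groups of leaves from each other, so this union has at least $q-1\ge|F|/2$ edges. Apply Hall's theorem with two copies of each edge of $T_2$.
\qed

\begin{proposition}
\label{prop:short}
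For every tree $T$,
\[ \sum_{ij}w_{ij}\min(d_{ij},8gp_{ij})\ \ge\ L_{T^*}(d)+\frac f2\,\|w-w^*\|_1. \]
\end{proposition}
{\bf Proof}: For each edge $x$ of $T^*$, let $S$ be one of its clades and let $E_x$ be the corresponding set of mixed edges of $T$. Choose $e_x\in E_x$ by Lemmas \ref{lem:mixed} and \ref{lem:hall}. Let $I_{ij}$ be the set of internal edges $x$ of $T^*$ such that $x$ separates $i$ from $j$ and the pair $ij$ is near $e_x$. Writing $l_i$ for the length of the leaf edge at $i$, define
\[ z_{ij}=l_i+l_j+f\min(p^*_{ij}-2,\,p_{ij})+\sum_{x\in I_{ij}}(l_x-f). \]
Clearly $z_{ij}\le d_{ij}$. A pair at distance $p$ in $T$ is near at most $p+3(p-1)$ edges, so $|I_{ij}|\le8p_{ij}-6$ and
\[ z_{ij}\le2g+fp_{ij}+(g-f)(8p_{ij}-6)\le8gp_{ij}. \]
It is therefore enough to bound $\sum w_{ij}z_{ij}$ from below. Put $t_{ij}=p^*_{ij}-p_{ij}$, so that $\min(p^*_{ij}-2,p_{ij})=p_{ij}-2+\min(t_{ij},2)$. By (\ref{eq:kraft}), $\sum w_{ij}(p_{ij}-2)=n-3$, which is the number of internal edges. By Lemma \ref{lem:mixed}, each $l_x-f$ is counted with weight at least one. Hence
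\[ \sum_{ij}w_{ij}z_{ij}\ge\sum_xl_x+f\sum_{ij}w_{ij}\min(t_{ij},2). \]
Every integer $t$ satisfies $\min(t,2)\ge(1-2^{-t})+(1-2^{-t})_+$, as one checks separately for $t\le0$, $t=1$ and $t\ge2$. Since $w^*_{ij}=2^{-t_{ij}}w_{ij}$, the last sum is at least
\[ \sum_{ij}(w_{ij}-w^*_{ij})+\sum_{ij}(w_{ij}-w^*_{ij})_+=\tfrac12\|w-w^*\|_1. \]
\qed

\begin{remark}
Without the cutoff $8gp_{ij}$, Proposition \ref{prop:short} is the inequality behind Theorem \ref{thm:pgg}. The cutoff means that underestimating a long distance does no harm when $p_{ij}$ is small. When $p_{ij}$ is large, the pair has exponentially small weight.
\end{remark}

\section{Main Theorem}
\label{sec:main}

We describe the data by a variant of the distorted metrics of \cite{KZZ,Mossel}.

\begin{definition}[Distortion]
A dissimilarity map $D$ is a $(\tau,M,\Lambda)$-distortion of $d$ if $|D_{ij}-d_{ij}|\le\tau$ whenever $d_{ij}\le M$, and $M-\tau\le D_{ij}\le d_{ij}+\Lambda$ whenever $d_{ij}>M$.
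\end{definition}

The range $M$ that we need depends on the shape of $T^*$. We set $\theta=2/3$, and write $p(u,v)$ and $p^*(u,v)$ for the number of edges between arbitrary vertices.

\begin{definition}[Local size]
The local size of $T^*$ is $W=\max_v\sum_u\theta^{p^*(u,v)}$, where $u$ and $v$ range over the vertices of $T^*$.
\end{definition}

We always have $3\le W\le2n$, and $W\le9$ for a caterpillar.

\begin{theorem}[Local safety radius of BME]
\label{thm:main}
Let $0<\varepsilon\le1$, $\tau=(1-\varepsilon)f/2$, $\Lambda\ge g$ and
\[ M\ge Cg\ln\frac{W\Lambda}{\varepsilon f}. \]
If $D$ is a $(\tau,M,\Lambda)$-distortion of $d$, then $T^*$ is the unique BME tree for $D$.
\end{theorem}

Given Proposition \ref{prop:short}, the proof reduces to a bound on the pairs that are far apart in both trees. To obtain a bound in terms of $W$ rather than $n$, we need two counting statements.

\begin{lemma}
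\label{lem:kernel}
Every set $Z$ of vertices of $T$ satisfies $\sum_{z,z'\in Z}\theta^{p(z,z')}\le C|Z|$.
\end{lemma}
{\bf Proof}: Root $T$ at a leaf, and for a function $\phi$ on the vertices let $(Q\phi)(v)$ be the sum of $\phi$ over the children of $v$. By Cauchy--Schwarz, $\|Q\phi\|_2\le\sqrt2\|\phi\|_2$. Grouping pairs by their last common ancestor shows that the sum is at most
\[ \Big\|\sum_{r\ge0}\theta^rQ^r\mathbf 1_Z\Big\|_2^2\le\frac{|Z|}{(1-\theta\sqrt2)^2}, \]
where we have used $\theta\sqrt2<1$.
\qed

\begin{proposition}
\label{prop:local}
Let $T$ be any tree and let $U$ be the set of pairs with $p_{ij}\ne p^*_{ij}$. Then
\[ \sum_{ij\in U}\theta^{\min(p_{ij},\,p^*_{ij})}\le W^C\,\|w-w^*\|_1. \]
\end{proposition}
{\bf Proof}: All distances in this proof count edges. Let $h$ be the least integer such that every internal vertex of $T^*$ has a leaf within distance $h$ in each of its three branches. By minimality some vertex has at least $2^{h-1}$ vertices at distance $h$. Thus $W\ge\frac12(4/3)^h$, and $2^h\le W^C$.

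Mark both leaves of every pair in $U$ with $\min(p_{ij},p^*_{ij})\le2h+2$. Call a vertex of $T^*$ {\em bad} if it is within distance $h+1$ of a marked leaf, and {\em good} otherwise. Each of these pairs has $|w_{ij}-w^*_{ij}|\ge2^{-2h-2}$, so the set $B$ of bad vertices satisfies
\[ |B|\le2^{3h+4}\|w-w^*\|_1. \]
It suffices to show that $\sum_U\theta^{p^*_{ij}}$ and $\sum_U\theta^{p_{ij}}$ are both at most $CW^2|B|$.

For an internal vertex $v$ of $T^*$, let $R(v)$ consist of a nearest leaf in each branch, and let $\sigma(v)$ be the median of these three leaves in $T$. For a leaf put $R(v)=\{v\}$ and $\sigma(v)=v$. A tree is determined by the distances between its leaves \cite{SS}. So if $p=p^*$ on a set $Y$ of leaves, there is an isomorphism fixing $Y$ between the subtrees that $Y$ spans in $T^*$ and in $T$. It sends $v$ to $\sigma(v)$ whenever $R(v)\subset Y$. This has two consequences.
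\begin{enumerate}
\item[(a)] {\em If $v$ is good, $\sigma$ maps its neighbors bijectively to the neighbors of $\sigma(v)$.} Take $Y$ to be the union of the sets $R(u)$, over $u=v$ and the neighbors $u$ of $v$. These leaves are unmarked and within distance $2h+2$ of each other in $T^*$, so $p=p^*$ on $Y$.
\item[(b)] {\em The map $\sigma$ is injective on good vertices.} If $v,v'$ are good and have the same image, the leaves of $Y=R(v)\cup R(v')$ are unmarked and within distance $h$ of that image in $T$. So $p=p^*$ on $Y$, and $v=v'$.
\end{enumerate}

Let $ij\in U$. The path from $i$ to $j$ in $T^*$ contains a bad vertex, since otherwise (a) would map it to a path of the same length in $T$. Hence
\[ \sum_U\theta^{p^*_{ij}}\le\sum_{u\in B}\Big(\sum_i\theta^{p^*(i,u)}\Big)^2\le W^2|B|. \]

Next let $i=z_0,\dots,z_m=j$ be the path in $T$. Put $v_0=i$, and as long as $v_t$ is good use (a) to find its neighbor $v_{t+1}$ with $\sigma(v_{t+1})=z_{t+1}$. This traces a path in $T^*$. It cannot reach index $m$, since then $v_m=j$ and $p^*_{ij}=m$. So it stops at a bad vertex $u=v_t$. In the same way, starting from $v'_m=j$ and going backwards, we stop at a bad vertex $u'=v'_{t'}$.

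We claim that $t\le t'+1$. Otherwise $v_{t-1}$ and $v'_{t-1}$ are both good, so they are equal by (b). Then $v_t=v'_t$ by (a), although the first is bad and the second is good. It follows that
\[ p^*(i,u)+p(\sigma(u),\sigma(u'))+p^*(u',j)=t+|t'-t|+m-t'\le p_{ij}+2. \]
Both $u$ and $u'$ belong to the set $B'$ of bad vertices that are leaves or have a good neighbor. On $B'$ the map $\sigma$ is at most three-to-one: by (a) and (b), a vertex with a good neighbor is determined by its own image and the image of that neighbor. Lemma \ref{lem:kernel} now gives
\[ \sum_U\theta^{p_{ij}}\le\theta^{-2}W^2\sum_{u,u'\in B'}\theta^{p(\sigma(u),\sigma(u'))}\le CW^2|B|. \]
\qed

\noindent{\bf Proof of Theorem \ref{thm:main}}: Let $T\ne T^*$, so that $w\ne w^*$, and put $y_{ij}=\min(d_{ij},8gp_{ij})$. Since $y\le d$, Proposition \ref{prop:short} gives
\begin{equation}
\label{eq:compare}
L_T(D)-L_{T^*}(D)\ge\frac f2\|w-w^*\|_1+\sum_{ij\in U}(w_{ij}-w^*_{ij})(D_{ij}-y_{ij}).
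\end{equation}
Fix $ij\in U$, and let $m=\min(p_{ij},p^*_{ij})$ and $m_0=M/(8g)$.

Suppose that $p_{ij}<p^*_{ij}$, so that $w_{ij}>w^*_{ij}$. We have $D_{ij}\ge\min(d_{ij},M)-\tau$. Hence $D_{ij}-y_{ij}$ is at least $-\tau$ if $m\le m_0$, and at least $-\tau-8gm$ in any case.

Suppose that $p_{ij}>p^*_{ij}$, so that $w_{ij}<w^*_{ij}$. Now $d_{ij}\le gm$ and $y_{ij}=d_{ij}$. Hence $D_{ij}-y_{ij}$ is at most $\tau$ if $m\le m_0$, and at most $\tau+\Lambda$ in any case.

Thus each term of the sum in (\ref{eq:compare}) is at least $-\tau|w_{ij}-w^*_{ij}|$, apart from an additional loss when $m>m_0$ of at most
\[ 2^{1-m}\cdot8\Lambda m\le C\Lambda(4/5)^{m_0}\theta^m. \]
By Proposition \ref{prop:local},
\[ L_T(D)-L_{T^*}(D)\ge\Big(\frac{\varepsilon f}2-C\Lambda W^C(4/5)^{m_0}\Big)\|w-w^*\|_1, \]
and this is positive when the constant in the bound on $M$ is large enough.
\qed

\section{A hill climbing algorithm for BME trees}
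\label{sec:algorithm}

A {\em tree bisection and reconnection} (TBR) move deletes an edge $e$ with clades $A,B$, suppresses vertices of degree two, and joins the midpoint of an edge of $T|_A$ to the midpoint of an edge of $T|_B$ by a new edge $e'$. A piece consisting of one leaf is joined at that leaf. Suppressing the root of $A$ doubles the weights between $A_1$ and $A_2$ and preserves the other weights inside $A$. Therefore $L_T=L_{T|_A}+L_{T|_B}+\hat l_e$, and the move decreases the balanced length by $\hat l_e-\hat l_{e'}$. We call this its {\em gain}.

\begin{theorem}[No false local optima]
\label{thm:tbr}
Suppose that
\[ M\ge C\,\frac{g^2}f\,\ln\frac{3g}f\,\ln n,\qquad |D_{ij}-\min(d_{ij},M)|\le\frac f{128}\ \mbox{ for all }i,j. \]
Then every tree $T\ne T^*$ has a TBR move with gain at least $f/16$. Consequently, repeatedly making the best TBR move leads from any starting tree to $T^*$ in $O(nM/f)$ steps.
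\end{theorem}

Bordewich, Gascuel, Huber \& Moulton \cite{BGHM} showed that when all distances are accurate, one can shorten $T$ by joining two clades that it shares with $T^*$. Truncation can destroy the gain of that move. We show that if this happens at every place where the move applies, then some edge of $T$ can be replaced by a shorter one. Contracting the shared clades reduces the theorem to the following statement.

\begin{proposition}
\label{prop:nocherry}
Suppose that the leaf edges of $T^*$ have length zero and that $T$ and $T^*$ have no common cherry. Let $M\ge88g\ln n$ and $\chi=\min(d,M)$, and suppose that
\[ (1-\gamma)\chi\le D\le\chi,\qquad\mbox{where }\ 0<\gamma\le\frac f{Cg\ln(3g/f)}. \]
Then some TBR move on $T$ has gain at least $f/8$.
\end{proposition}
{\bf Proof}: Suppose not. Note that $\chi$ satisfies the triangle inequality. Put
\[ \delta_i=\sum_{j\ne i}w_{ij}\chi_{ij},\qquad S=\{i:\ \gamma\delta_i>f/16\}. \]
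After a bisection, the weights within each piece are at most twice their values in $T$. So if $i'$ denotes the clade complementary to the leaf $i$ in its piece, then $\chi_{ii'}\le2\delta_i$.

\medskip\noindent{\em Step 1: $S$ meets every cherry of $T^*$.}
Let $\{i,j\}$ be such a cherry. Then $\chi_{ij}=0$, and $i$ and $j$ have the same $\chi$-distance to each other leaf. Move $i$ to the leaf edge of $j$. By (\ref{eq:edge}), the new edge has length
\[ \tfrac12(D_{ij}+D_{ij'}-D_{jj'})\le\tfrac\gamma2\chi_{jj'}\le\gamma\delta_j. \]
Let $A,B$ be the clades adjacent to $i$ in $T$, and draw $a,b$ independently from $\mu_A,\mu_B$. The old edge has length at least
\[ \tfrac12\E(\chi_{ia}+\chi_{ib}-\chi_{ab})-\gamma\delta_i. \]
The expression in parentheses is never negative, and we claim that it is at least $f$ when $a,b\ne j$. Indeed, the paths from $i$ to $a$ and $b$ in $T^*$ then share an internal edge. If $d_{ia},d_{ib}\le M$, the expression is at least $2f$. If, say, $d_{ia}>M$, it is at least $\chi_{ib}\ge f$. Since $\{i,j\}$ is not a cherry of $T$, we have $a,b\ne j$ with probability at least $\frac12$. The gain is therefore at least $f/4-\gamma(\delta_i+\delta_j)$. As it is less than $f/8$, one of $i,j$ lies in $S$.

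\medskip\noindent{\em Step 2: the edges of $T$ are short on average.}
Let $e$ be an edge of $T$ separating two leaves $i$ and $j$. Delete $e$ and reconnect at the leaf edges of $i$ and $j$, and let $A\ni i$ and $B\ni j$ be the clades of the new edge. The $\mu_A$-average of the $\chi$-distance to $i$ is $\frac12s_\chi(A)\le\delta_i$, and likewise for $B$. Hence $\chi_{AB}\le\chi_{ij}+\frac12s_\chi(A)+\frac12s_\chi(B)$. By (\ref{eq:edge}), the new edge has length at most $\chi_{ij}+\gamma(\delta_i+\delta_j)$, so
\begin{equation}
\label{eq:cut}
\hat l_e\le f/8+d_{ij}+\gamma(\delta_i+\delta_j).
\end{equation}

We now choose $i$ and $j$ for each $e$. Call an internal vertex of $T^*$ a {\em fork} if it has no adjacent leaf. There are fewer forks than cherries, and so fewer than $|S|$. Root $T^*$ at a leaf and order the children of each vertex. From a fork $v$, walk to its left child, and then along right children until a vertex that is not a fork is reached. Let $b_v$ be the number of steps, and let $\pi(v)$ be a leaf adjacent to the last vertex. For any other vertex put $b_v=0$, and let $\pi(v)$ be $v$ itself if $v$ is a leaf, and an adjacent leaf otherwise. The walks are edge-disjoint and each step leaves a fork, so $\sum_vb_v\le2|S|$. The preimage of a leaf under $\pi$ contains at most the leaf, its neighbor and one fork, and thus meets at most seven edges.

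Let $E_e$ be the set of edges $uv$ of $T^*$ such that $e$ separates $\pi(u)$ from $\pi(v)$. Since $\pi$ fixes the leaves, Lemma \ref{lem:hall} applies with $T_1=T$ and $T_2=T^*$. If $uv$ is the edge chosen for $e$, apply (\ref{eq:cut}) to $i=\pi(u)$ and $j=\pi(v)$, for which $d_{ij}\le g(1+b_u+b_v)$. This gives
\[ \hat l_e\le2g+x_e,\qquad x_e=g(b_u+b_v)+\gamma\sum_{a\in\{i,j\}\cap S}\delta_a. \]
Let $\bar\delta$ be the average of $\delta_i$ over $S$. No edge is chosen more than twice, so $\sum_ex_e\le(12g+14\gamma\bar\delta)|S|$.

Choose $i$ uniformly from $S$, and then $j$ with probability $w_{ij}$. Thus $\E\chi_{ij}=\bar\delta$, and each edge lies on $\overline{i,j}$ with probability at most $2/|S|$. By (\ref{eq:normal}),
\[ (1-\gamma)\bar\delta\le\E D_{ij}\le2g\,\E p_{ij}+24g+28\gamma\bar\delta. \]
We may assume that $\gamma\le1/58$, and so
\begin{equation}
\label{eq:delta}
\bar\delta\le4g\,\E p_{ij}+48g.
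\end{equation}

\medskip\noindent{\em Step 3: bounding $\E p_{ij}$.}
Let $r_j=1+\min_{a\in S}p^*(a,j)$ and $S_r=\{j\in X:r_j\le r\}$. By Step 1, the subtree of $T^*$ spanned by $S$ contains every internal vertex, and the leaves outside $S$ are attached to it at distinct vertices. This subtree is a union of at most $2|S|$ paths whose interior vertices have degree two in it. Each such path has at most $2r$ vertices within $r-1$ edges of $S$. Hence $|S_r|\le5r|S|$. Applying Lemma \ref{lem:kernel} to the sets $S_r\supset S$ in $T$, we obtain
\[ \E\big[(4/3)^{p_{ij}}r_j^{-3}\big]=\frac2{|S|}\sum_{i\in S}\sum_{j\ne i}\theta^{p_{ij}}r_j^{-3}\le\frac C{|S|}\sum_{r\ge1}\frac{|S_r|}{r^3}\le C. \]
Jensen's inequality then gives $\E p_{ij}\le11\,\E\ln r_j+C$.

Now $r_j\le1+p^*_{ij}\le\min(n,\,3+d_{ij}/f)$. If $d_{ij}>M$, then $\ln r_j\le\ln n\le\chi_{ij}/(88g)$. Otherwise $r_j\le(3g/f)(1+\chi_{ij}/g)$, and we use $\ln(1+x)\le\ln88+x/88$. In both cases
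\[ \ln r_j\le\ln(264g/f)+\chi_{ij}/(88g). \]
Substituting in (\ref{eq:delta}) yields $\bar\delta\le\bar\delta/2+Cg\ln(3g/f)$. But $\bar\delta>f/(16\gamma)$ by the definition of $S$. This is a contradiction when the constant in the bound on $\gamma$ is large enough.
\qed

\noindent{\bf Proof of Theorem \ref{thm:tbr}}: Call a clade {\em shared} if it occurs in $T$ and in $T^*$ as the same rooted tree. Two clades are disjoint, are nested, or cover $X$, and if two shared clades cover $X$ then $T=T^*$. So the maximal shared clades partition $X$. Contracting each to a leaf gives distinct trees $\bar T,\bar T^*$, which therefore have at least four leaves. By maximality they have no common cherry. Let $\bar d$ be the metric of $\bar T^*$ with its internal edge lengths unchanged and its leaf edges set to zero.

For a leaf $a$ of a maximal shared clade $A$, let $h_a$ be the length of the path in $T^*$ from $a$ to the vertex at which $A$ is attached. Then $h_a\le g(1-\log_2\mu_A(a))$. The entropy of $\mu_A$ is at most $\log_2n$, so the $\mu_A$-average $t_A$ of $h_a$ is at most $g(1+\log_2n)$. For two such clades, draw $a,b$ from $\mu_A,\mu_B$ and put $h=h_a+h_b$, so that $d_{ab}=\bar d_{AB}+h$. Define
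\[ \psi_{AB}=\E\min\big(\bar d_{AB},(M-h)_+\big). \]
The quantity being averaged lies between $(1-h/M)\min(\bar d_{AB},M)$ and $\min(\bar d_{AB},M)$. Thus Proposition \ref{prop:nocherry} applies to $\psi$ with $\gamma=2g(1+\log_2n)/M$, and some TBR move on $\bar T$ gains at least $f/8$ for $\psi$.

This move is also a TBR move on $T$. Its gain for $D$ equals its gain on $\bar T$ for the map $D_{AB}-t_A-t_B$, because the weights inside the contracted clades do not change and, by (\ref{eq:kraft}), the terms $t_A$ shift all tree lengths equally. We have
\[ \E\min(d_{ab},M)-t_A-t_B=\psi_{AB}-\E(h-M)_+. \]
Every leaf has $h_a\le gn$, and a leaf with $h_a>M/2$ has mass at most $2^{1-M/(2g)}$. Hence
\[ \E(h-M)_+\le4gn^22^{-M/(2g)}\le f/128. \]
So $D_{AB}-t_A-t_B$ is within $f/64$ of $\psi_{AB}$. The coefficients in (\ref{eq:edge}) have absolute sum at most two, so the two gains differ by at most $4\cdot f/64$. The gain for $D$ is therefore at least $f/16$.

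It follows that $T^*$ is the unique local and global minimum. All tree lengths lie in an interval of length $O(nM)$, which bounds the number of steps. Each step examines $O(n^3)$ trees.
\qed

\section{The Jukes--Cantor model and other corollaries}
\label{sec:corollaries}

Suppose that $k$ sites evolve independently on $T^*$ under the Jukes--Cantor model \cite{JC}. The fraction $Y_{ij}$ of sites at which $i$ and $j$ differ has mean $\frac34(1-e^{-4d_{ij}/3})$. The usual distance estimate is undefined when $Y_{ij}\ge\frac34$, so some maximum value $\Lambda$ has to be assigned. We put
\[ D^\Lambda_{ij}=\min\Big(\Lambda,\,-\tfrac34\ln\big(1-\tfrac43Y_{ij}\big)\Big), \]
with $D^\Lambda_{ij}=\Lambda$ in the undefined case. A finite estimate is at most $\frac34\ln(3k)$, so for $k\ge27$ the choice $\Lambda=\ln k$ leaves every finite estimate as it is. The following calculation is standard \cite{ESSW,Mossel}.

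\begin{lemma}
\label{lem:jc}
If $\Lambda\ge M$ and $k\ge e^{8M/3}(1-e^{-4\tau/3})^{-2}\ln(n^2/\eta)$, then $D^\Lambda$ is a $(\tau,M,\Lambda)$-distortion of $d$ with probability at least $1-\eta$.
\end{lemma}
{\bf Proof}: By Hoeffding's inequality and a union bound, with probability at least $1-\eta$ every $1-\frac43Y_{ij}$ is within $e^{-4M/3}(1-e^{-4\tau/3})$ of its mean $e^{-4d_{ij}/3}$. If $d_{ij}\le M$, it is then within a factor $e^{4\tau/3}$ of its mean. If $d_{ij}>M$, it is at most $e^{-4(M-\tau)/3}$. Take logarithms and truncate at $\Lambda\ge M$.
\qed

\medskip\noindent{\bf Balanced minimum evolution.}

\begin{corollary}[BME is AFC]
\label{cor:bme}
There is a constant $c=c(f,g,\eta)$ such that if
\[ k\ge c\,(W\ln n)^{Cg}\ln n, \]
then $T^*$ is the unique BME tree for $D^{\ln k}$ with probability at least $1-\eta$. In particular, $n^{O(g)}$ sites suffice for every tree, and $(\log n)^{1+O(g)}$ sites suffice for all but a fraction $o(1)$ of the topologies. For caterpillars, $O(\log n)$ sites suffice if $\Lambda$ is a sufficiently large constant.
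\end{corollary}
{\bf Proof}: Use Theorem \ref{thm:main} with $\varepsilon=\frac12$ and $M=Cg\ln(2W\Lambda/f)$. The bound on $k$ in Lemma \ref{lem:jc} holds once $k\ge c'(W\Lambda)^{a}\ln n$, where $a=O(g)$ and $c'=c'(f,g,\eta)$. For $\Lambda=\ln k$, the bound in the lemma also implies $\Lambda\ge M$. The function $k/(\ln k)^a$ is eventually increasing and $W\le2n$, so the requirement is met by all $k\ge c(W\ln n)^a\ln n$ if $c$ is large enough. For caterpillars $W\le9$, and $\Lambda\ge M$ holds for every large constant $\Lambda$.

It remains to show that $W=O(\log n)$ for almost all topologies. A uniformly random tree, rooted at the midpoint of a random edge, has the shape of a critical binary branching process conditioned on having $n$ leaves. This event has probability $\Theta(n^{-3/2})$. Let $Z_r$ be the size of generation $r\ge1$ in the unconditioned process. The offspring generating function sends $1+u$ to $1+u+u^2/2$, which decreases $1/u$ by at most $\frac12$. Hence $\E(1+1/r)^{Z_r}\le3$, and $Z_r\ge5r\log_2n$ has probability at most $3n^{-5}$. Condition on the size, and take a union bound over $r\le n$ and the $2n-3$ rootings. With probability $1-O(n^{-3/2})$ every generation $r$ of every rooting has at most $5r\log_2n$ vertices, and then $W=O(\log n)$.
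\qed

The bound for caterpillars is optimal for any method, since there are $n!/8$ caterpillars and only $4^{nk}$ alignments.

\medskip\noindent{\bf Hill climbing.}

\begin{corollary}[TBR hill climbing is AFC]
\label{cor:tbr}
Let $\Lambda=\frac14\ln k$. There is a constant $c=c(f,g,\eta)$ such that if
\[ k\ge c\,n^{C(g^2/f)\ln(3g/f)}, \]
then with probability at least $1-\eta$, making the best TBR move for $D^\Lambda$ leads from every starting tree to $T^*$ in $O(n\ln k/f)$ steps.
\end{corollary}
{\bf Proof}: Take $M=\Lambda$ and $\tau=f/128$. Since $e^{8M/3}=k^{2/3}$, Lemma \ref{lem:jc} applies. As $D^\Lambda\le M$, it gives $|D^\Lambda_{ij}-\min(d_{ij},M)|\le\tau$ for all pairs. The bound on $k$ makes $M$ large enough for Theorem \ref{thm:tbr}.
\qed

\medskip\noindent{\bf Ordinary least squares and lower bounds.}

\medskip\noindent Minimum evolution with OLS edge lengths is consistent \cite{RN}, although its safety radius tends to zero \cite{PGG}. The next result uses long branch attraction to show that it is not AFC, and that the worst case bound in Corollary \ref{cor:bme} has the right form.

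\begin{proposition}
\label{prop:lower}
Let all edges have length $g$. There are $k_0,n_0$, depending only on $g$, such that the following hold for $D^\Lambda$ whenever $k\ge k_0$, $n\ge n_0$ and $\Lambda\ge100g$.
\begin{enumerate}
\item[(i)] If $T^*$ is a caterpillar, $n$ is even and $k\le e^{gn/200}$, then OLS minimum evolution fails with probability at least $1/8$.
\item[(ii)] If $n-2$ is a power of two and $k\le n^g$, then there is a tree on which BME fails with probability at least $1/8$.
\end{enumerate}
\end{proposition}
{\bf Proof}: Let $T^*$ have a central edge with a clade $A$ and a leaf $u$ at one end, and a clade $B$ and a leaf $v$ at the other, where $|A|=|B|=s$. Let $T'$ be obtained by exchanging $u$ and $B$. By the interchange formulas of Desper \& Gascuel \cite{DG02}, the estimated length of $T^*$ exceeds that of $T'$ by $\frac12(1-\lambda)Z$, where
\[ Z=\frac{\frac12(D_{Au}+D_{Bv})+(\frac12-\lambda)(D_{Av}+D_{Bu})}{1-\lambda}-D_{AB}-D_{uv}. \]
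For BME, $\lambda=\frac12$. For OLS, $\lambda=2s/(s+1)^2\le\frac12$ and the averages over $A$ and $B$ are unweighted. The fraction is a convex combination of the two sums, so $Z\le2\Lambda$.

Let $m$ be the expected estimate for two independent uniform sequences. This estimate equals $\Lambda$ with probability at least $\frac12-o(1)$, so $m\ge0.4\Lambda$ for large $k$. Since $d_{uv}=3g$, for large $k$ we also have $\E D_{uv}\le4g+\Lambda/100\le\Lambda/20$.

Suppose that in both $A$ and $B$ at least $99\%$ of the averaging weight lies at depth $H$ or more, and that $k\le e^{4gH/3}/100$. If $d_{ij}\ge gH$, then coupling the sites one at a time shows that the law of $Y_{ij}$ is within total variation distance $1/100$ of its law for independent sequences. So each of the five averages in $Z$ involving $A$ or $B$ has mean within $\Lambda/50$ of $m$. Therefore
\[ \E Z\ge m-3\Lambda/50-\Lambda/20\ge\Lambda/4, \]
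and $Z>0$ with probability at least $1/8$.

For (i), take $A$ and $B$ to be caterpillars and $H=s/100$. For (ii), take them to be complete binary trees of height $H=\log_2s$, and note that $e^{4gH/3}\ge s^{1.9g}$.
\qed

\section{Final remarks}

The balanced variance model is usually justified by the observation that the variance of a distance estimate grows exponentially with the distance \cite{DG04,MP}. The base $2$ generally does not match the true rate of growth, and the model is applied to the candidate tree rather than the true one. Our results show that neither discrepancy prevents fast convergence. On caterpillars, changing the variance model from OLS to BME lowers the sequence length from exponential to logarithmic. They also show that the slow convergence of neighbor-joining found in \cite{LC} comes from its greedy search, and not from the criterion.

Theorems \ref{thm:main} and \ref{thm:tbr} are deterministic, so they apply to any model of evolution for which an analog of Lemma \ref{lem:jc} holds. On the other hand, Proposition \ref{prop:lower} shows that BME with the usual distance estimates needs polynomially many sites on some trees, however small $g$ is. In this respect it falls short of maximum likelihood, which needs only $O(\log n)$ sites when $g$ is below the Kesten--Stigum threshold \cite{RS}.

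Several questions remain. Our result for hill climbing requires the estimates to be truncated at a level where they are still accurate, and its exponent depends on $g/f$. We do not know whether either restriction is necessary. The proof reconnects both sides of a deleted edge, so it does not cover the smaller neighborhoods searched by FastME. Finally, the variances $V_{ij}=b^{p_{ij}}$ give OLS for $b=1$ and BME for $b=2$, and it would be interesting to know exactly which values of $b$ give fast convergence.

\end{document}
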